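\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb{C})}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}

\title{\bf Intertwining operators among generalized Verma modules by variation of the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

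\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of McRae and Yang which identifies vertex algebraic intertwining operators among certain generalized Verma modules for $\widehat{\sltwo}$ with $\sltwo$-homomorphisms. We deduce the existence of these operators from their uniqueness: they solve linear equations depending polynomially on the level, and the dimension of the solution space cannot drop at a special level. The proof works for every finite-dimensional simple Lie algebra and every non-critical level, under a single hypothesis on the singular vectors of the target module.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra. At a non-critical level $\ell$, the generalized Verma $\ghat$-modules $V^{M(\lambda)}$, induced from the finite-dimensional irreducible $\g$-modules $M(\lambda)$, are modules for a vertex operator algebra \cite{FZ}. Their tensor products are governed by intertwining operators. The lowest component of an intertwining operator of type $\binom{V^{M(\nu)}}{V^{M(\lambda)}\,V^{M(\mu)}}$ is a $\g$-homomorphism
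\[
M(\lambda)\otimes M(\mu)\longrightarrow M(\nu),
\]
and one would like to know when every such homomorphism comes from exactly one intertwining operator. If the target is replaced by the contragredient of a generalized Verma module, this always happens, by work of Li \cite{Li3}. For the target $V^{M(\nu)}$ it can fail.

In \cite[Theorem 6.1]{MY1}, McRae and Yang gave a sufficient condition for $\g=\sltwo$, $\ell\in\N$, and highest weights $p,q,r\in\N$. They assume that the maximal proper submodules of $V^{M(r)}$ and $V^{M(r')}$ are irreducible modules $L(r')$ and $L(r'')$, respectively, and that neither $M(r')$ nor $M(r'')$ occurs in $M(p)\otimes M(q)$. Their proof splits $V^{M(r)}$ as a $\g$-module into its maximal proper submodule and a complement, and builds the two parts of the operator by separate recursions, using two invariant bilinear forms. McRae \cite{M} later treated general $\g$ by solving a Knizhnik--Zamolodchikov equation and verifying the commutation relations for the solution. His theorem requires a condition on Casimir eigenvalues which fails in some of the cases covered by \cite{MY1} (see Example \ref{ex:KZ}). The tensor category containing these $\widehat{\sltwo}$-modules has since been studied in \cite{MY2}.

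Here we prove the theorem of McRae and Yang without solving any equations at the level $\ell$. An intertwining operator amounts to a sequence of maps $F_0,F_1,\ldots$ from $M(\lambda)\otimes M(\mu)$ to the graded pieces of $V^{M(\nu)}$, subject to homogeneous linear equations. Put $d=\dim\Hom_\g(M(\lambda)\otimes M(\mu),M(\nu))$. The proof consists of three observations.
\begin{enumerate}
\item If $F_0=0$, the first non-zero $F_m$ takes values in the singular vectors. So $F_0$ determines the solution if no constituent of $M(\lambda)\otimes M(\mu)$ occurs among the singular vectors of positive degree.
\item At an irrational level, every homomorphism $F_0$ extends to a solution.
\item The equations are polynomial in the level. Hence, up to any given degree, there are at least $d$ independent solutions at \emph{every} level.
\end{enumerate}
Uniqueness therefore forces existence. The resulting Theorem \ref{main} holds for all $\g$ and all non-critical $\ell$. It contains the theorem of \cite{MY1} and shows that the hypotheses involving $r''$ can be omitted.

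We also shorten the passage from the sequence $(F_m)$ to an intertwining operator, which in \cite{MY1} takes several pages of formal calculus. We regard the operators as fields on the direct sum of the second and third modules. The Jacobi identity then follows from the textbook fact that mutually local fields generate a vertex algebra. Apart from this fact, the proof uses only the Poincar\'e--Birkhoff--Witt theorem and the basic properties of affine vertex operator algebras. It uses no result of \cite{MY1}, \cite{M}, or \cite{MY2}.

Several ingredients have earlier sources. The linear equations are those of \cite{MY1}, and the reduction to lowest weight spaces goes back to Tsuchiya and Kanie \cite{TK}. Our treatment of that reduction is a variant of Li's use of spaces of fields in \cite{Li1, Li2}. The second observation is the classical construction at generic level; see \cite[Lecture 3]{EFK}. The way we combine the first and third is close to an argument of Etingof and Styrkas \cite{ES} for quantum groups. They regard intertwiners of Verma modules as functions of the highest weight, and exclude a pole when its residue would require a vector in a weight space that is zero.

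Section 2 fixes notation, and Section 3 contains two elementary lemmas on singular vectors. The main theorem is proved in Section 4 and illustrated in Section 5. The Appendix carries out the passage from sequences to intertwining operators.

\section{Affine Lie algebras and vertex operator algebras}

The material in this section can be found in \cite{LL} and \cite{FHL}. We write $\N=\{0,1,2,\ldots\}$.

Let $\g$ be a finite-dimensional complex simple Lie algebra with dual Coxeter number $h^\vee$. Normalize its invariant form $\langle\cdot,\cdot\rangle$ so that $\langle\alpha,\alpha\rangle=2$ for long roots $\alpha$, and choose an orthonormal basis $\{\gamma_i\}$. For a dominant integral weight $\lambda$, the Casimir element $\sum_i\gamma_i^2$ acts on the irreducible module $M(\lambda)$ by the rational number $c_\lambda=\langle\lambda,\lambda+2\rho\rangle$, where $\rho$ is half the sum of the positive roots. For $\g=\sltwo$ we label these weights by $p\in\N$, so that $\dim M(p)=p+1$ and $c_p=p(p+2)/2$.

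The affine Lie algebra $\ghat$ is spanned by the elements $g(n)=g\otimes t^n$, for $g\in\g$ and $n\in\Z$, and a central element $\mathbf{k}$, with
\begin{equation}\label{bracket}
[g(m),g'(n)]=[g,g'](m+n)+m\langle g,g'\rangle\delta_{m+n,0}\,\mathbf{k}.
\end{equation}
Let $\ghat_\pm$ be the span of the $g(n)$ with $\pm n>0$, and let $\g[t]=\g\oplus\ghat_+$. A $\ghat$-module has \emph{level} $k$ if $\mathbf{k}$ acts as $k$. It is \emph{$\N$-graded} if $W=\bigoplus_{m\in\N}W(m)$ with $g(n)W(m)\subseteq W(m-n)$, where $W(m)=0$ for $m<0$.

Letting $\ghat_+$ act on $M(\lambda)$ as zero and $\mathbf{k}$ as $k\in\C$, we obtain the \emph{generalized Verma module}
\[
V^{M(\lambda,k)}=U(\ghat)\otimes_{U(\g[t]\oplus\C\mathbf{k})}M(\lambda)\cong U(\ghat_-)\otimes_\C M(\lambda).
\]
Any $\g[t]$-homomorphism from $M(\lambda)$ to a $\ghat$-module of level $k$ extends uniquely to a $\ghat$-homomorphism on $V^{M(\lambda,k)}$. This module is $\N$-graded, with finite-dimensional graded pieces and with $M(\lambda)$ in degree $0$.

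\begin{rema}\label{poly}
The graded vector space $U(\ghat_-)\otimes M(\lambda)$ does not depend on $k$. In a fixed homogeneous basis, the matrix entries of each $g(n)$ are polynomials in $k$, since they are computed by applying \eqref{bracket} finitely many times.
\end{rema}

For $k\neq-h^\vee$, the module $V^{M(0,k)}$ is a vertex operator algebra generated by the vectors $g(-1)\one$, with $Y(g(-1)\one,x)=g(x)=\sum_n g(n)x^{-n-1}$. Each $V^{M(\lambda,k)}$ is a module for it. The operator $L(0)$ is given by
\begin{equation}\label{sugawara}
2(k+h^\vee)L(0)=\sum_i\gamma_i(0)^2+2\sum_{n>0}\sum_i\gamma_i(-n)\gamma_i(n),
\end{equation}
and it acts on $V^{M(\lambda,k)}(m)$ as the scalar $m+\frac{c_\lambda}{2(k+h^\vee)}$.

From now on $\ell\neq-h^\vee$ is a fixed complex level, while $k$ denotes a variable one. We abbreviate $V^{M(\lambda)}=V^{M(\lambda,\ell)}$, $V=V^{M(0)}$, and $h_\lambda=\frac{c_\lambda}{2(\ell+h^\vee)}$. The maximal proper submodule of $V^{M(\lambda)}$ is denoted by $J(\lambda)$, and the irreducible quotient by $L(\lambda)$.

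\begin{defn}
Given $V$-modules $W_1,W_2,W_3$, an \emph{intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ assigns to $w\in W_1$ and $v\in W_2$, bilinearly, a formal series $\Y(w,x)v$ in complex powers of $x$ with coefficients in $W_3$. The exponents occurring in each coset of $\Z$ must be bounded below, the \emph{Jacobi identity}
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y(a,x_1)\Y(w,x_2)-x_0^{-1}\delta\Big(\frac{-x_2+x_1}{x_0}\Big)\Y(w,x_2)Y(a,x_1)\\
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)\Y(Y(a,x_0)w,x_2)
\end{multline}
must hold for $a\in V$, and $\Y$ must have the \emph{derivative property} $\Y(L(-1)w,x)=\frac{d}{dx}\Y(w,x)$. These operators form a vector space $\V^{W_3}_{W_1\,W_2}$, whose dimension is the \emph{fusion rule}.
\end{defn}

We shall take $W_1=V^{M(\lambda)}$, $W_2=V^{M(\mu)}$, and $W_3=W$, where
\begin{equation}\label{target}
W=\bigoplus_{m\in\N}W(m),\qquad L(0)|_{W(m)}=h_W+m
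\end{equation}
for some $h_W\in\C$. With $a=g(-1)\one$, the Jacobi identity gives
\begin{align}
[g(n),\Y(u,x)]&=x^n\Y(gu,x),\label{comm}\\
\Y(g(n)w,x)&=\sum_{s\geq0}\binom{n}{s}\Big((-x)^sg(n-s)\Y(w,x)-(-x)^{n-s}\Y(w,x)g(s)\Big)\label{iter}
\end{align}
for $n\in\Z$, $u\in M(\lambda)$, and $w\in V^{M(\lambda)}$. With $a$ the conformal vector, it gives
\[
[L(0),\Y(w,x)]-\Y(L(0)w,x)=x\Y(L(-1)w,x).
\]
Thus, in the presence of \eqref{jacobi}, the derivative property says that the left side equals $x\frac{d}{dx}\Y(w,x)$. Comparing coefficients, we see that it is \emph{equivalent} to the following condition, where $\Delta=h_W-h_\lambda-h_\mu$: for $w\in V^{M(\lambda)}(i)$ and $v\in V^{M(\mu)}(j)$,
\begin{equation}\label{homog}
\Y(w,x)v=\sum_{m\in\Z}\Y_{-m}(w\otimes v)\,x^{\Delta+m}\quad\text{with}\quad\Y_{-m}(w\otimes v)\in W(i+j+m).
\end{equation}

\section{Singular vectors in generalized Verma modules}

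For an $\N$-graded $\ghat$-module $W$, the singular vectors \emph{of positive degree} form the graded $\g$-submodule
\[
\Sing W=\Big\{w\in\bigoplus_{m>0}W(m)\ \Big|\ \ghat_+w=0\Big\}.
\]

\begin{lemma}\label{casimir}
Let $k\neq-h^\vee$. If $M(\sigma)$ occurs in $\Sing V^{M(\nu,k)}$ in degree $m$, then
\[
c_\sigma-c_\nu=2(k+h^\vee)m.
\]
In particular, $\Sing V^{M(\nu,k)}=0$ when $k\notin\Q$.
\end{lemma}
\begin{proof}
On this copy of $M(\sigma)$, the left side of \eqref{sugawara} acts as $2(k+h^\vee)m+c_\nu$ and the right side as $c_\sigma$. Since $m>0$ and $c_\sigma,c_\nu\in\Q$, equality forces $k\in\Q$.
\end{proof}

\begin{lemma}\label{lengthtwo}
If $J(\nu)\cong L(\nu')$, then $\Sing V^{M(\nu)}$ embeds in $M(\nu')$ as a $\g$-module.
\end{lemma}
\begin{proof}
In any $\N$-graded module $W$ with $W(0)\neq0$, the submodule generated by $\Sing W$ is $U(\ghat_-)\Sing W$. It lies in positive degrees and so is proper. Hence $\Sing V^{M(\nu)}\subseteq J(\nu)$, and $\Sing L(\nu')=0$. The latter means that the only vectors of $L(\nu')$ killed by $\ghat_+$ are those of $L(\nu')(0)=M(\nu')$. So the isomorphism $J(\nu)\to L(\nu')$ carries $\Sing V^{M(\nu)}$ into $M(\nu')$.
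\end{proof}

\section{The main theorems on intertwining operators}

Fix dominant integral weights $\lambda,\mu,\nu$, and set
\[
T=M(\lambda)\otimes M(\mu),\qquad d=\dim\Hom_\g(T,M(\nu)).
\]

\begin{thm}\label{main}
At every level $\ell\neq-h^\vee$ we have $\dim\V^{V^{M(\nu)}}_{V^{M(\lambda)}\,V^{M(\mu)}}\geq d$. If
\begin{equation}\label{hyp}
\Hom_\g(T,\Sing V^{M(\nu)})=0,
\end{equation}
then $\Y\mapsto\Y_0|_T$ is an isomorphism from $\V^{V^{M(\nu)}}_{V^{M(\lambda)}\,V^{M(\mu)}}$ onto $\Hom_\g(T,M(\nu))$.
\end{thm}

By Lemma \ref{lengthtwo}, the following is a special case.

\begin{cor}\label{MY}
Let $\g=\sltwo$ and $p,q,r\in\N$. Assume that $J(r)\cong L(r')$ and that $\Hom_\g(M(p)\otimes M(q),M(r'))=0$. Then $\Y\mapsto\Y_0|_{M(p)\otimes M(q)}$ is an isomorphism
\[
\V^{V^{M(r)}}_{V^{M(p)}\,V^{M(q)}}\longrightarrow\Hom_\g(M(p)\otimes M(q),M(r)).
\]
\end{cor}

Theorem 6.1 of \cite{MY1} is this statement under the further assumptions that $\ell\in\N$, that $J(r')\cong L(r'')$, and that $\Hom_\g(M(p)\otimes M(q),M(r''))=0$.

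To turn Theorem \ref{main} into linear algebra, make $T$ a $\g[t]$-module by evaluating at $t=1$ on the first factor and at $t=0$ on the second:
\[
g(n)(u\otimes v)=gu\otimes v+\delta_{n,0}\,u\otimes gv\qquad(n\geq0).
\]
For an $\N$-graded $\ghat$-module $W$, let $S(W)$ be the space of sequences $F=(F_m)_{m\in\N}$ of linear maps $F_m:T\to W(m)$ such that
\begin{equation}\label{system}
g(n)F_m(z)=F_{m-n}(g(n)z)\qquad(g\in\g,\ z\in T,\ 0\leq n\leq m).
\end{equation}
For $N\in\N$, let $S_N(W)$ be the space of finite sequences $(F_0,\ldots,F_N)$ satisfying \eqref{system} for $m\leq N$. The equations with $n=0$ say that each $F_m$ is a $\g$-homomorphism.

The next theorem is a form of \cite[Theorem 6.2]{MY1}. We give a short proof in the Appendix.

\begin{thm}\label{extension}
For a $V$-module $W$ as in \eqref{target}, the map $\Y\mapsto(\Y_{-m}|_T)_{m\in\N}$ is an isomorphism from $\V^W_{V^{M(\lambda)}\,V^{M(\mu)}}$ onto $S(W)$.
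\end{thm}

We now establish the three observations from the Introduction. For the rest of this section, write $W_k=V^{M(\nu,k)}$.

\begin{lemma}\label{first}
If $(F_0,\ldots,F_m)\in S_m(W_k)$ with $m>0$ and $F_0=\cdots=F_{m-1}=0$, then $F_m$ is a $\g$-homomorphism from $T$ to $W_k(m)\cap\Sing W_k$.
\end{lemma}
\begin{proof}
We have $g(n)F_m(z)=0$ for $0<n\leq m$ by \eqref{system}, and for $n>m$ by degree.
\end{proof}

\begin{lemma}\label{generic}
If $k\notin\Q$, then every $f\in\Hom_\g(T,M(\nu))$ equals $F_0$ for some $F\in S(W_k)$.
\end{lemma}
\begin{proof}
Grade $U(\ghat_+)=\bigoplus_{m\in\N}U_m$ so that $g(n)\in U_n$, and consider the map
\begin{equation}\label{beta}
W_k(m)\longrightarrow\Hom_\C(U_m,M(\nu)),\qquad w\longmapsto(\xi\mapsto\xi w).
\end{equation}
By Lemma \ref{casimir}, a non-zero homogeneous vector of positive degree has a non-zero image under some $g(n)$ with $n>0$. Repeating this until we reach degree $0$ shows that \eqref{beta} is injective. Its two sides have the same finite dimension by the Poincar\'e--Birkhoff--Witt theorem, so it is bijective. We may therefore define $F_m(z)\in W_k(m)$ by
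\[
\xi F_m(z)=f(\xi z)\qquad\text{for all }\xi\in U_m.
\]
Then $F_0=f$. It suffices to check \eqref{system} after applying an arbitrary $\xi\in U_{m-n}$. If $n>0$, then $\xi g(n)\in U_m$, and
\[
\xi g(n)F_m(z)=f(\xi g(n)z)=\xi F_{m-n}(g(n)z).
\]
If $n=0$, then $[\xi,g(0)]\in U_m$, and since $f$ is a $\g$-homomorphism,
\[
\xi g(0)F_m(z)=g(0)f(\xi z)+f([\xi,g(0)]z)=f(\xi g(0)z)=\xi F_m(g(0)z).\qedhere
\]
\end{proof}

\begin{lemma}\label{semicont}
For all $k\in\C$ and $N\in\N$, we have $\dim S_N(W_k)\geq d$.
\end{lemma}
\begin{proof}
Let $D$ be the total number of matrix entries of $F_0,\ldots,F_N$. It is finite and independent of $k$. Let $g$ and $z$ in \eqref{system} run through bases of $\g$ and $T$. By Remark \ref{poly}, this presents $S_N(W_k)$ as the kernel of a finite matrix $P(k)$ with $D$ columns whose entries are polynomials in $k$. For $k\notin\Q$, Lemma \ref{generic} shows that $P(k)$ has rank at most $D-d$. Its minors of size $D-d+1$ are thus polynomials with infinitely many zeros, and so they vanish for all $k$.
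\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{extension}, we may replace the space of intertwining operators by $S(W_\ell)$, and the map $\Y\mapsto\Y_0|_T$ by $F\mapsto F_0$.

By Lemma \ref{casimir}, each of the finitely many irreducible constituents of $T$ occurs in $\Sing W_\ell$ in at most one degree. Lemma \ref{first} then shows that the truncation $S_{N+1}(W_\ell)\to S_N(W_\ell)$ is injective for all large $N$. These spaces are finite-dimensional, so the truncations are eventually bijective. Hence $S(W_\ell)\cong S_N(W_\ell)$ for large $N$, and $\dim S(W_\ell)\geq d$ by Lemma \ref{semicont}.

If \eqref{hyp} holds, then Lemma \ref{first} and induction show that $F_0=0$ implies $F=0$. Thus $F\mapsto F_0$ is an injection from a space of dimension at least $d$ into a space of dimension $d$, and so it is an isomorphism.
\end{proof}

\section{Examples and a counterexample}

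The smallest non-trivial case shows both how Lemma \ref{semicont} works and why \eqref{hyp} cannot simply be dropped.

\begin{exam}
Let $\g=\sltwo$, $p=q=1$, and $r=0$. Take a non-zero invariant bilinear form $B$ on $M(1)$, and define $\pi:T\to\g$ by $\langle g,\pi(u\otimes v)\rangle=B(gu,v)$. The $\g$-homomorphisms from $T$ to degrees $0$ and $1$ of $V^{M(0,k)}$ are
\[
F_0(u\otimes v)=a\,B(u,v)\one,\qquad F_1(u\otimes v)=b\,\pi(u\otimes v)(-1)\one\qquad(a,b\in\C),
\]
and the remaining equation for $S_1(V^{M(0,k)})$ reads $a=kb$. The solutions form a line for every $k$. At $k=0$, where the vectors $g(-1)\one$ are singular, this line is $a=0$, so $F\mapsto F_0$ is zero. This is the level $0$ case of the counterexample in \cite[Section 8]{MY1}. McRae and Yang noticed there that a non-zero intertwining operator exists nonetheless, with image in $J(0)$. The inequality in Theorem \ref{main} explains why.
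\end{exam}

To apply Corollary \ref{MY} to particular weights, one needs to know $J(r)$. This is a separate question, for which we quote the known answer.

\begin{exam}\label{ex:explicit}
Let $\g=\sltwo$ and $\ell\in\N$, and suppose that $r+1=j(\ell+2)-i$ with $j\geq1$ and $1\leq i\leq\ell+1$. Then $J(r)\cong L(r+2i)$ by \cite[Theorem 3.8 and Proposition 8.2]{MY1}. Put $I=\{|p-q|,|p-q|+2,\ldots,p+q\}$ and assume $r+2i\notin I$. By Corollary \ref{MY}, the fusion rule of type $\binom{V^{M(r)}}{V^{M(p)}\,V^{M(q)}}$ is $1$ if $r\in I$ and $0$ otherwise. This includes the fusion rules of \cite[Theorem 8.3]{MY1}.
\end{exam}

\begin{exam}\label{ex:KZ}
For any $\g$, Lemma \ref{casimir} shows that \eqref{hyp} holds if there is no constituent $M(\sigma)$ of $T$ for which $h_\sigma-h_\nu$ is a positive integer. This is the eigenvalue condition of \cite[Theorem 1.1]{M}. We thus recover that theorem for three generalized Verma modules induced from finite-dimensional irreducible modules. (It also allows other targets and infinite-dimensional $\g$-modules, which Theorem \ref{main} does not.) The eigenvalue condition is strictly stronger than \eqref{hyp}. For $\g=\sltwo$, $\ell=4$, $p=q=2$, and $r=0$, it fails because $h_4-h_0=1$, whereas Example \ref{ex:explicit} applies because $J(0)\cong L(10)$.
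\end{exam}

\section{Appendix: Proof of Theorem \ref{extension}}

A \emph{field} on a vector space $E$ is an element $a(x)$ of $\Hom_\C(E,E((x)))$. For $n\in\Z$, the $n$th product of two fields is the field
\[
a(x)_nb(x)=\Res_y\big((y-x)^na(y)b(x)-(-x+y)^nb(x)a(y)\big).
\]
A set of fields is \emph{local} if any two of its members, equal or not, satisfy $(y-x)^s[a(y),b(x)]=0$ for some $s\in\N$. We use the following standard theorem, which is also one of the usual ways to construct $V$ itself.

\begin{thm}[\cite{Li1}; {\cite[Theorem 5.5.18]{LL}}]\label{local}
Given a local set of fields on $E$, let $A$ be the smallest space of fields that contains this set and $1_E$ and is closed under all $n$th products. With these products, $A$ is a vertex algebra with vacuum $1_E$. Moreover $E$ is an $A$-module, on which the vertex operator of each $a(x)\in A$ is the field $a(x)$ itself.
\end{thm}

\begin{proof}[Proof of Theorem \ref{extension}]
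Let $\Y$ be an intertwining operator. Applying \eqref{comm} with $n\geq0$ to $v\in M(\mu)$ and comparing coefficients gives \eqref{system} for $F_m=\Y_{-m}|_T$. If all the $F_m$ vanish, then $\Y$ vanishes on $M(\lambda)\otimes V^{M(\mu)}$ by \eqref{comm}, and then everywhere by \eqref{iter}. So our map is well defined and injective. Given $F\in S(W)$, we construct a preimage in three steps.

\medskip
\noindent\emph{Step 1: the second argument.} The space $H=\Hom_\C(M(\lambda),W((x)))$ is a $\ghat$-module of level $\ell$ under
\[
(g(n)\psi)(u)=g(n)\psi(u)-x^n\psi(gu),
\]
because the two terms define commuting actions of levels $\ell$ and $0$. Define $\Psi:M(\mu)\to H$ by
\[
\Psi(v)(u)=\sum_{m\geq0}F_m(u\otimes v)x^m.
\]
Equation \eqref{system} says that $g(n)\Psi(v)=\delta_{n,0}\Psi(gv)$ for $n\geq0$. So $\Psi$ extends to a $\ghat$-homomorphism $V^{M(\mu)}\to H$. Put $\phi_u(x)v=\Psi(v)(u)$ for $u\in M(\lambda)$ and $v\in V^{M(\mu)}$. The homomorphism property of $\Psi$ now reads
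\begin{equation}\label{phicomm}
[g(n),\phi_u(x)]=x^n\phi_{gu}(x)\qquad(n\in\Z).
\end{equation}

\medskip
\noindent\emph{Step 2: the first argument.} Regard $\phi_u(x)$ as a field on the $V$-module $E=V^{M(\mu)}\oplus W$ by letting it act as zero on $W$. Then \eqref{phicomm} holds on all of $E$; equivalently, $[g(y),\phi_u(x)]=y^{-1}\delta(x/y)\phi_{gu}(x)$. Hence $(y-x)[g(y),\phi_u(x)]=0$, and
\begin{equation}\label{primary}
g(x)_n\phi_u(x)=\delta_{n,0}\,\phi_{gu}(x)\qquad(n\geq0).
\end{equation}
We also have $(y-x)^2[g(y),g'(x)]=0$ by \eqref{bracket}, and $\phi_u(y)\phi_{u'}(x)=0$ by construction. So the fields $g(x)$ and $\phi_u(x)$ form a local set. Let $A$ be the vertex algebra given by Theorem \ref{local}.

The Jacobi identity for the $V$-module $E$ gives $Y(a_nb,x)=Y(a,x)_nY(b,x)$ for $a,b\in V$. Since the vectors $g(-1)\one$ generate $V$, it follows that $a\mapsto Y(a,x)$ is a vertex algebra homomorphism from $V$ into $A$. This makes $A$ a module for the vertex algebra $V$, and in particular a $\ghat$-module of level $\ell$ on which $g(n)$ acts as $g(x)_n$. By \eqref{primary}, the map $u\mapsto\phi_u(x)$ extends to a $\ghat$-homomorphism
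\[
V^{M(\lambda)}\longrightarrow A,\qquad w\longmapsto\phi_w(x).
\]
This map commutes with the vertex operators of the generators of $V$, so it is a $V$-homomorphism:
\[
\phi_{a_nw}(x)=Y(a,x)_n\phi_w(x)\qquad(a\in V,\ n\in\Z).
\]
The Jacobi identity for the $A$-module $E$, applied to the two elements $Y(a,x)$ and $\phi_w(x)$ of $A$, is therefore exactly \eqref{jacobi} with $\phi_w(x)$ in place of $\Y(w,x)$. In particular, \eqref{iter} holds for $\phi$.

\medskip
\noindent\emph{Step 3: the grading.} We claim that for $w\in V^{M(\lambda)}(i)$ and $v\in V^{M(\mu)}(j)$, the coefficient of $x^m$ in $\phi_w(x)v$ lies in $W(i+j+m)$. For $i=j=0$ this holds by definition. For $i=0$ it follows by induction on $j$ from
\[
\phi_u(x)g(-n)v=g(-n)\phi_u(x)v-x^{-n}\phi_{gu}(x)v.
\]
If the claim holds for a given $w$ of degree $i$ and all $v$, then every term on the right of \eqref{iter}, applied to $v$ of degree $j$, has its coefficient of $x^m$ in $W(i-n+j+m)$. This is the claim for $g(n)w$, so it holds in general.

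Now set $\Y(w,x)v=x^\Delta\phi_w(x)v$ for $w\in V^{M(\lambda)}$ and $v\in V^{M(\mu)}$. This series lies in $x^\Delta W((x))$, so its exponents are bounded below. The Jacobi identity of Step 2 is unaffected by the common factor $x_2^\Delta$. The claim just proved is \eqref{homog}, which gives the derivative property. Thus $\Y$ is an intertwining operator, and $\Y_{-m}|_T=F_m$ by construction.
\end{proof}

\begin{thebibliography}{MY2}

\bibitem[EFK]{EFK} P. Etingof, I. Frenkel and A. Kirillov, Jr., \emph{Lectures on Representation Theory and Knizhnik--Zamolodchikov Equations}, Math. Surveys Monogr. 58, Amer. Math. Soc., 1998.

\bibitem[ES]{ES} P. Etingof and K. Styrkas, Algebraic integrability of Macdonald operators and representations of quantum groups, \emph{Compositio Math.} 114 (1998), 125--152; arXiv:q-alg/9603022.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} 104 (1993), no. 494.

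\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992), 123--168.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. 227, Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Local systems of vertex operators, vertex superalgebras and modules, \emph{J. Pure Appl. Algebra} 109 (1996), 143--195.

\bibitem[Li2]{Li2} H. Li, An analogue of the Hom functor and a generalized nuclear democracy theorem, \emph{Duke Math. J.} 93 (1998), 73--114; arXiv:q-alg/9706012.

\bibitem[Li3]{Li3} H. Li, Determining fusion rules by $A(V)$-modules and bimodules, \emph{J. Algebra} 212 (1999), 515--556.

\bibitem[M]{M} R. McRae, Vertex algebraic intertwining operators among generalized Verma modules for affine Lie algebras, \emph{Adv. Math.} 374 (2020), 107351; arXiv:2001.00701.

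\bibitem[MY1]{MY1} R. McRae and J. Yang, Vertex algebraic intertwining operators among generalized Verma modules for $\widehat{\mathfrak{sl}(2,\mathbb{C})}$, \emph{Trans. Amer. Math. Soc.} 370 (2018), 2351--2390; arXiv:1510.05457. Statement numbers refer to the arXiv version.

\bibitem[MY2]{MY2} R. McRae and J. Yang, The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels, arXiv:2312.01088.

\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Vertex operators in conformal field theory on $\mathbb{P}^1$ and monodromy representations of braid group, \emph{Adv. Stud. Pure Math.} 16 (1988), 297--372.

\end{thebibliography}

\end{document}
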